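\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\ged}{\operatorname{ged}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\uaut}{\operatorname{\underline{Aut}}}
\newcommand{\uisom}{\operatorname{\underline{Isom}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{A short proof of the genericity theorem for tame stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bresciani and Vistoli proved that the essential dimension of a regular integral weakly tame stack, locally of finite type over a field, equals its generic essential dimension. We give a short proof of this theorem, of its version for a single tame object, and of their two specialization inequalities. In place of the valuative criterion with root stacks and the structure theory of tame stacks, we use Gaussian elimination over a valuation ring and the fact that a linearly reductive group of unitriangular matrices is trivial.
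\end{abstract}

\maketitle

\section{Introduction and statement of the theorems}

Fix a field $k$ and an algebraic stack $X$ over it. An object $\xi\in X(\ell)$, where $\ell$ is a field containing $k$, \emph{descends} to an intermediate field $\ell_0$ if it is isomorphic to the pullback of an object of $X(\ell_0)$. The least value of $\trdeg_k\ell_0$ for which this happens is the \emph{essential dimension} $\ed_k\xi$, and $\ed_kX$ is the supremum of these numbers over all $\ell$ and $\xi$. The notion goes back to Buhler and Reichstein \cite{BR}; see \cite{Mer} for a survey.

When $X$ is integral, restricting the supremum to dominant morphisms $\spec\ell\to X$ gives the \emph{generic essential dimension} $\ged_kX$. It is usually much easier to compute, since it does not change when $X$ is shrunk. Two results of Brosnan, Reichstein and Vistoli \cite{BRV11,BRV18} compare special objects with generic ones.

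\begin{enumerate}[\upshape (1)]
\item The equality $\ed_kX=\ged_kX$ holds for smooth integral tame Deligne--Mumford stacks. This is the genericity theorem; see also \cite{RV}.
\item For a finite tame \'etale gerbe over a discrete valuation ring, the essential dimension of the closed fiber is at most that of the generic fiber.
\end{enumerate}

Bresciani and Vistoli \cite{BV} extended both to \emph{weakly tame} stacks, those in which all objects over fields have finite linearly reductive automorphism group schemes. The purpose of this note is to give a simpler proof of their results, which are the following.

\begin{theorem}\label{thm:1}
If $X$ is a regular integral weakly tame stack, locally of finite type over a field $k$, then
\[
\ed_kX=\ged_kX.
\]
\end{theorem}

\begin{theorem}\label{thm:2}
If $X$ is an integral weakly tame stack, smooth over a regular integral scheme $S$, then for every $s\in S$
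\[
\ed_{k(s)}X_{k(s)}\le\ged_{k(S)}X_{k(S)}.
\]
\end{theorem}

\begin{theorem}\label{thm:3}
Let $A$ be a noetherian local domain of dimension $1$, with fraction field $F$ and residue field $k$. If $X$ is a regular integral weakly tame stack, locally of finite type over $A$, with $X_F\neq\emptyset$, then
\[
\ed_kX_k\le\ged_FX_F+1.
\]
\end{theorem}

All three follow from one inequality for a single object, Theorem~\ref{thm:main}, which also contains the strong form \cite[Theorem~2.1]{BV} of Theorem~\ref{thm:1}.

The proof in \cite{BV}, the only earlier one that we know in this generality, is an induction on codimension in a moduli space. Each step applies a valuative criterion that extends generic points over root stacks. That criterion is proved in a separate paper \cite{BV23}, by means of the local structure theorem for tame stacks \cite[Theorem~3.2]{AOV} and a classification of the normal tame stacks birational to the spectrum of a discrete valuation ring. It has since been extended in \cite{BIS} and \cite{Meh}.

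Our argument needs no such criterion, no structure theory and no induction on codimension. We realize $\xi$ as a specialization of a generic object along one valuation, with value group $\ZZ^n$, and we enlarge a field of definition of the generic object until it has the full value group. This raises the transcendence degree by at most $n$, while passing to the residue field lowers it by at least $n$. It remains to see that $\xi$ descends to this residue field (Proposition~\ref{prop:descent}). In a suitable basis of a faithful vector bundle, the generic descent datum is a unitriangular matrix. Tameness makes unitriangular isomorphisms unique, and uniqueness forces the descent datum to specialize.

Several ingredients are borrowed. The plan of restricting a valuation to a field of definition comes from \cite{BRV11,BRV18,BV}; see also \cite{RS}. The preliminary \'etale localization, due to Keel and Mori, is the same as in \cite{BRV11,BV}. For discrete valuation rings and tame stacks, Proposition~\ref{prop:descent} is essentially \cite[Lemma~3.2]{BV}, which is deduced there from the valuative criterion. Valuations of higher rank are a familiar tool in essential dimension \cite{Mey,OR}, Lemma~\ref{lem:gauss} is a form of the Iwasawa decomposition, and the unitriangular group is used for other purposes in the study of stacks in \cite{BHM}. What we contribute is the direct proof of Proposition~\ref{prop:descent}, and the reduction of all the theorems to one application of it.

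\section{Tame objects and the main inequality}

As in \cite{BV}, algebraic stacks are those of \cite{LMB}; in particular, diagonals are separated and of finite type. An object $\xi$ over a field $\ell$ is \emph{tame} if the group scheme $\uaut_\ell\xi$ is finite and linearly reductive, the latter meaning that its representations are semisimple. Linear reductivity of a finite group scheme is insensitive to field extensions and passes to subgroup schemes \cite[Propositions~2.6 and~2.7]{AOV}. We use no other property of these groups.

\begin{theorem}\label{thm:main}
Let $A$ be a noetherian local domain with fraction field $F$ and residue field $k$. Let $X$ be a regular integral algebraic stack, locally of finite type over $A$, with $X_F\ne\emptyset$. Let $\xi$ be a tame object of $X_k$ over an extension $\ell$ of $k$.
\begin{enumerate}[\upshape (1)]
\item We have $\ed_k\xi\le\ged_FX_F+\dim A$.
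\item If $A$ is regular and $X$ is smooth over $A$, then $\ed_k\xi\le\ged_FX_F$.
\end{enumerate}
\end{theorem}

For $A=k$ this says that $\ed_k\xi\le\ged_kX$ for every tame object $\xi$, which is \cite[Theorem~2.1]{BV}. Nothing is assumed about the other objects of $X$. This matters because, as observed in \cite[\S2]{BV}, the tame locus need not be open.

\section{Proofs}

\subsection*{A faithful vector bundle}

We use two standard results on charts, neither of which involves tameness. The first is \cite[Th\'eor\`eme~6.3]{LMB}: a morphism from the spectrum of a field to an algebraic stack $W$ factors through some smooth morphism $U\to W$ with $U$ a scheme.

The second is a lemma of Keel and Mori \cite{KM}, which we quote in the form of \cite[Theorem~4.1]{HR}. \emph{If $X$ is a quasi-compact algebraic stack with quasi-finite separated diagonal, there are morphisms
\[
V\xrightarrow{\ q\ }W\longrightarrow X
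\]
such that $V$ is an affine scheme, $q$ is finite, locally free and surjective, and $W\to X$ is a representable Nisnevich covering.} The last condition means that $W\to X$ is \'etale and that each point of $X$ has a preimage with the same residual gerbe. (One takes a quasi-finite flat cover $P\to X$ by an affine scheme, and lets $W$ parametrize finite open subschemes of its fibers, with universal family $V$. This already gives a separated scheme $V$, which is all we need.)

\begin{lemma}\label{lem:bundle}
Let $X$ be an algebraic stack, locally of finite type over a noetherian ring $A$, and let $\xi\in X(\ell)$ be tame. There are a representable \'etale morphism $W\to X$, a tame lifting $\zeta\in W(\ell)$ of $\xi$, and a vector bundle $\cE$ on $W$, such that $W$ has finite diagonal and $\uaut_\ell\zeta$ acts faithfully on $\zeta^*\cE$.
\end{lemma}

\begin{proof}
The locus in $X$ where automorphism groups are finite is open, by semicontinuity of fiber dimension along the unit section of the inertia. So we may assume that $X$ is quasi-compact with quasi-finite diagonal, and choose $V\to W\to X$ as above. Since $\xi$ factors through a residual gerbe, it has a lifting $\zeta$ with the same automorphism group scheme.

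The projections $V\times_WV\to V$ are finite and $V$ is separated, so $V\times_WV\to V\times_AV$ is finite. This is an fppf base change of the diagonal of $W$, which is therefore finite.

Set $\cE=q_*\cO_V$. Because $V$ is a scheme, $\uaut_\ell\zeta$ acts freely on the nonempty finite $\ell$-scheme $V\times_W\spec\ell$. Hence it acts faithfully on the coordinate ring of this scheme, which is $\zeta^*\cE$.
\end{proof}

\subsection*{Some facts on valuations}

We begin with Abhyankar's inequality. Let $A$ be a noetherian local domain with fraction field $F$ and residue field $k$. Let $R_0$ be a valuation ring containing and dominating $A$, with fraction field $K_0$, residue field $\ell_0$ and value group $\Gamma$. Then
\begin{equation}\label{eq:abh}
\trdeg_k\ell_0+\dim_\QQ(\Gamma\otimes\QQ)\le\trdeg_FK_0+\dim A.
\end{equation}
This is the sum of \cite[Theorem~1]{Abh}, for the valuation induced on $F$, and \cite[VI, \S10.3, Corollary~1]{Bou}, for the extension $K_0/F$. Theorem~\ref{thm:1} requires only the elementary case $A=k$: units with algebraically independent residues, together with elements with linearly independent values, are algebraically independent.

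\begin{lemma}\label{lem:lex}
Let $B$ be a regular local ring with fraction field $K$ and regular system of parameters $t_1,\dots,t_n$. There is a valuation $v\colon K^*\to\ZZ^n$ such that $v(t_1),\dots,v(t_n)$ is a basis of $\ZZ^n$, and whose valuation ring dominates $B$ and has the same residue field.
\end{lemma}

\begin{proof}
The ring $B_i=B/(t_1,\dots,t_{i-1})$ is regular, so $t_i$ defines a discrete valuation of its fraction field, whose residue field is the fraction field of $B_{i+1}$. Let $v$ be the composite of these $n$ valuations, with $\ZZ^n$ ordered lexicographically. (For $n=0$ it is the trivial valuation.)
\end{proof}

A subfield $K_0$ of a valued field $K$ is \emph{full} if it has the same value group as $K$.

\begin{lemma}\label{lem:gauss}
Let $R$ be a valuation ring with fraction field $K$, and $K_0\subseteq K$ a full subfield. Let $E$ be a free $R$-module of rank $N$, and $E_0$ a $K_0$-vector space with an identification $E\otimes_RK=E_0\otimes_{K_0}K$. There are bases $b_1,\dots,b_N$ of $E$ and $e_1,\dots,e_N$ of $E_0$ such that, for all $i$,
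\[
b_i\in e_i+Ke_1+\dots+Ke_{i-1}.
\]
\end{lemma}

\begin{proof}
We may assume $N>0$. Start with any basis $e_1,\dots,e_N$ of $E_0$, and let $\lambda\colon E\otimes_RK\to K$ be the last coordinate. The $R$-module $\lambda(E)\subseteq K$ is nonzero and finitely generated, so it equals $cR$ for some $c\in K^*$. As $K_0$ is full, we can take $c\in K_0$. After replacing $e_N$ by $ce_N$ we have $\lambda(E)=R$. Choose $b_N\in E$ with $\lambda(b_N)=1$. Then $E=E'\oplus Rb_N$, where $E'=E\cap\ker\lambda$ is free of rank $N-1$. Conclude by induction on $N$, applied to $E'$ and $K_0e_1+\dots+K_0e_{N-1}$.
\end{proof}

\subsection*{Descent to the residue field}

Let $W$ be an algebraic stack with finite diagonal, locally of finite type over a noetherian ring $A$, and let $\cE$ be a vector bundle on $W$. Let $R$ be a valuation ring over $A$, with fraction field $K$ and residue field $\ell$. Let $K_0\subseteq K$ be a full subfield containing the image of $A$, and write $\ell_0$ for the residue field of the valuation ring $R_0=R\cap K_0$.

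\begin{proposition}\label{prop:descent}
Let $x\in W(R)$. Suppose that $x_\ell$ is tame and that $\uaut_\ell x_\ell$ acts faithfully on $x_\ell^*\cE$. If $x_K$ descends to $K_0$, then $x_\ell$ descends to $\ell_0$.
\end{proposition}

\begin{proof}
Fix $y\in W(K_0)$ and an isomorphism $y_K\simeq x_K$. Apply Lemma~\ref{lem:gauss} to $E=x^*\cE$ and $E_0=y^*\cE$. We obtain bases $b=(b_i)$ and $e=(e_i)$ with $b=eg$, where $g\in\mathrm{GL}_N(K)$ is unitriangular, that is, upper triangular with ones on the diagonal.

Given two $R_0$-algebra homomorphisms $f_1,f_2\colon R\to C$, call an isomorphism $f_1^*x\to f_2^*x$ in $W(C)$ \emph{unitriangular} if it induces a map $f_1^*E\to f_2^*E$ whose matrix in the bases $f_1^*b$ and $f_2^*b$ is unitriangular. This is a closed condition, preserved by composition, inversion and pullback.

\smallskip
\emph{Step 1: there is at most one unitriangular isomorphism $f_1^*x\to f_2^*x$.}
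Let $H\subseteq\uaut_Rx$ be the closed subgroup scheme of unitriangular automorphisms. It is finite over $R$. Its closed fiber $H_\ell$ is a subgroup scheme of $\uaut_\ell x_\ell$, hence is linearly reductive. The representation of $H_\ell$ on $E\otimes_R\ell$ is therefore semisimple. Its composition factors are trivial, so the representation is trivial. It is also faithful, so $H_\ell=1$.

The augmentation ideal of $H$ is a direct summand of the finite $R$-module $\cO(H)$, and it vanishes modulo $\frm_R$. By Nakayama's lemma it is zero, so $H=1$. Two unitriangular isomorphisms $f_1^*x\to f_2^*x$ differ by an element of $H(C)$, so they are equal.

\smallskip
\emph{Step 2: there is one for the two maps $p_1,p_2\colon R\to D=R\otimes_{R_0}R$.}
Let $J\subseteq\uisom_D(p_1^*x,p_2^*x)$ be the closed subscheme of unitriangular isomorphisms. The morphism $J\to\spec D$ is finite, because $W$ has finite diagonal, and is a monomorphism by Step~1. Hence it is a closed immersion, defined by an ideal $I\subseteq D$.

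Put $D'=K\otimes_{K_0}K=K\otimes_{R_0}K$. Torsion-free modules over the valuation ring $R_0$ are flat, so $D\to D'$ is injective. Over $D'$ the two pullbacks of $x$ are both identified with $y_{D'}$. The resulting isomorphism between them carries $p_1^*e$ to $p_2^*e$. Its matrix in the bases $p_1^*b$ and $p_2^*b$ is thus $p_2(g)^{-1}p_1(g)$, which is unitriangular. So $\spec D'\to\spec D$ factors through $J$; in other words, $I$ maps to zero in $D'$. It follows that $I=0$, and we get a unitriangular isomorphism $\phi\colon p_1^*x\to p_2^*x$ over $D$.

\smallskip
\emph{Step 3: descent.}
Both sides of the cocycle condition for $\phi$ over $R\otimes_{R_0}R\otimes_{R_0}R$ are unitriangular, so they agree by Step~1. Pulling back along $D\to\ell\otimes_{\ell_0}\ell$, we obtain a descent datum on $x_\ell$ relative to $\ell/\ell_0$. Since $W$ is locally of finite presentation, $x_\ell$ and its descent datum are defined over a finitely generated $\ell_0$-subalgebra $C\subseteq\ell$. The morphism $\spec C\to\spec\ell_0$ is an fppf cover, so this descent datum is effective.
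\end{proof}

\begin{remark}
Tameness enters only in Step~1, and it cannot be omitted. In \cite[Example~3.3]{BV23} one finds discrete valuation rings $R_0\subseteq R$ with a common uniformizer, such that $K/K_0$ is Galois with group $\ZZ/p$ and $\ell/\ell_0$ is purely inseparable of degree $p$. For $W=[\spec R/(\ZZ/p)]$, viewed over $R_0$, the tautological object over $R$ descends generically to $K_0$, but $W(\ell_0)$ is empty.
\end{remark}

\subsection*{The proofs of the theorems}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
Set $d=\ged_FX_F$, and take $W$, $\zeta$ and $\cE$ as in Lemma~\ref{lem:bundle}. Factor $\zeta$ through a smooth morphism $U\to W$ from a scheme, and let $u\in U$ be the image point. Then $\zeta$ is the pullback of an object over $k(u)$, which is again tame with faithful action on the fiber of $\cE$. It suffices to treat that object, so we assume $\ell=k(u)$.

The local ring $B=\cO_{U,u}$ is regular, and $A\to B$ is a local homomorphism. Choose a regular system of parameters $t_1,\dots,t_n$ of $B$ whose first $r$ members come from $A$. In case~(1) we take $r=0$. In case~(2) we can take $r=\dim A$, because $A$ is regular and $A\to B$ is flat with regular closed fiber. Let $K$ be the fraction field of $B$, and $R\subseteq K$ the valuation ring given by Lemma~\ref{lem:lex}. The composite $\spec R\to U\to W$ is an object $x\in W(R)$ with $x_\ell=\zeta$.

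The morphism $\spec K\to X$ is flat, hence dominant. In particular $F\subseteq K$, and the image of $x_K$ in $X(K)$ descends to a field $F\subseteq K_1\subseteq K$ with $\trdeg_FK_1\le d$. Then $x_K$ defines a $K$-point of $W\times_X\spec K_1$. This algebraic space is \'etale over $K_1$, so it is a disjoint union of spectra of finite extensions of $K_1$. After replacing $K_1$ by a finite extension inside $K$, we may therefore assume that $x_K$ itself descends to $K_1$.

Now put
\[
K_0=K_1(t_{r+1},\dots,t_n).
\]
This field contains all the $t_i$, so it is full, with value group $\ZZ^n$. By Proposition~\ref{prop:descent}, $\zeta$ descends to its residue field $\ell_0$, and hence so does $\xi$. Since $\trdeg_FK_0\le d+n-r$, inequality \eqref{eq:abh} gives
\[
\ed_k\xi\le\trdeg_k\ell_0\le\trdeg_FK_0+\dim A-n\le d+\dim A-r.
\]
This proves both (1) and (2).\qed

\subsubsection*{Proof of Theorem~\ref{thm:1}}
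Theorem~\ref{thm:main} with $A=k$ gives $\ed_kX\le\ged_kX$. The opposite inequality holds by definition.\qed

\subsubsection*{Proof of Theorem~\ref{thm:2}}
Let $A=\cO_{S,s}$. The stack $X\times_S\spec A$ is integral and smooth over the regular ring $A$, hence regular, and its generic fiber $X_{k(S)}$ is nonempty. Apply Theorem~\ref{thm:main}(2) to each object of its closed fiber.\qed

\subsubsection*{Proof of Theorem~\ref{thm:3}}
Apply Theorem~\ref{thm:main}(1), with $\dim A=1$, to each object of $X_k$.\qed

\begin{thebibliography}{BRV18}

\bibitem[Abh56]{Abh}
S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[AOV08]{AOV}
D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier \textbf{58} (2008), 1057--1091. Numbering as in arXiv:math/0703310.

\bibitem[BIS25]{BIS}
D.~Bejleri, G.~Inchiostro and M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

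\bibitem[Bou]{Bou}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[BHM21]{BHM}
D.~Bragg, J.~Hall and S.~Mathur, \emph{Unipotent morphisms}, arXiv:2110.15041.

\bibitem[BV21]{BV}
G.~Bresciani and A.~Vistoli, \emph{The genericity theorem for the essential dimension of tame stacks}, arXiv:2111.01117.

\bibitem[BV23]{BV23}
G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math., published online 2023. Numbering as in arXiv:2210.03406.

\bibitem[BRV11]{BRV11}
P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of moduli of curves and other algebraic stacks}, with an appendix by N.~Fakhruddin, J. Eur. Math. Soc. \textbf{13} (2011), 1079--1112.

\bibitem[BRV18]{BRV18}
P.~Brosnan, Z.~Reichstein and A.~Vistoli, \emph{Essential dimension in mixed characteristic}, Doc. Math. \textbf{23} (2018), 1587--1600.

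\bibitem[BR97]{BR}
J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[HR18]{HR}
J.~Hall and D.~Rydh, \emph{Addendum: \'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra \textbf{498} (2018), 398--412; arXiv:1712.07976.

\bibitem[KM97]{KM}
S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. (2) \textbf{145} (1997), 193--213.

\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Meh26]{Meh}
S.~Mehidi, \emph{A higher-dimensional valuative criterion for proper tame stacks via log geometry}, arXiv:2612.43076.

\bibitem[Mer13]{Mer}
A.~Merkurjev, \emph{Essential dimension: a survey}, Transform. Groups \textbf{18} (2013), 415--481.

\bibitem[Mey12]{Mey}
A.~Meyer, \emph{A valuation theoretic approach to essential dimension}, arXiv:1202.5363.

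\bibitem[OR24]{OR}
D.~Ofek and Z.~Reichstein, \emph{Essential dimension of cohomology classes via valuation theory}, arXiv:2401.08532.

\bibitem[RS22]{RS}
Z.~Reichstein and F.~Scavia, \emph{The behavior of essential dimension under specialization}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~21.

\bibitem[RV11]{RV}
Z.~Reichstein and A.~Vistoli, \emph{A genericity theorem for algebraic stacks and essential dimension of hypersurfaces}, arXiv:1103.1611.

\end{thebibliography}

\end{document}
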